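\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mt}{\widetilde{M}}
\DeclareMathOperator{\Res}{Res}

\title[Ramification of the Gauss map]{A simple proof of the ramification estimate for pseudo-algebraic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Kawakami--Kobayashi--Miyaoka theorem on the exceptional and totally ramified values of the Gauss map of a pseudo-algebraic minimal surface, including its strictness and sharpness assertions. We compare the Weierstrass form with a form of Voss' type and count the zeros and poles of the quotient. This replaces the Riemann--Roch formula, and no branching orders have to be added up. When four values are omitted the quotient is constant, so that the surface is one of Voss' surfaces.
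\end{abstract}

\maketitle

\section{Introduction}

The Gauss map $g$ of a complete non-flat minimal surface in $\R^3$ can omit only a few values. Their number $D_g$ is at most $4$ by a theorem of Fujimoto \cite{F1}, and the same bound holds for the totally ramified value number $\nu_g\geq D_g$ \cite{F2}. For an algebraic minimal surface, that is, a complete one of finite total curvature, Osserman \cite{O1} had obtained $D_g\leq 3$. Whether $D_g=3$ occurs for such a surface is listed as open in \cite{KW} and \cite{Ma}. On the other hand, Kawakami \cite{Ka1} noticed that certain algebraic minimal surfaces of Miyaoka and Sato \cite{MS} have $\nu_g=5/2$.

Kawakami, Kobayashi and Miyaoka \cite[Theorem 3.3]{KKM} accounted for these numbers by a sharp estimate in terms of the genus, the number of punctures and the degree of $g$. It holds for all pseudo-algebraic minimal surfaces (\S 3). Their proof, which is already short, develops Osserman's method. It applies the Riemann--Roch formula to the Weierstrass form $\omega$, and the Riemann--Hurwitz formula to $g$. The branching orders over the exceptional, the ramified and the totally ramified values are then estimated in turn and compared with the total branching order. The later accounts known to us follow the same scheme; see \cite{Ka2} and \cite[\S\S 2--3]{KW}.

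Here we prove the whole theorem from two more basic facts: the Euler characteristic is multiplicative under finite unbranched coverings, and a meromorphic function on a compact Riemann surface has as many zeros as poles. The function is
\[
F=\frac{dg}{\omega\,\prod_{a\in A}(g-a)}\,,
\]
where $A$ is a set of $q\geq 4$ values. Its poles are the points at which the Gauss map takes a value in $A$. They are {\em simple however $g$ branches}, and completeness prevents poles at the punctures. So one integer, the number of these points, takes the place of the four sums of branching orders in \cite{KKM}. Since $F$ has order $q-4$ at the poles of $g$, the bound $\nu_g\leq 4$ follows without reference to the genus (\S 4). The same function identifies the surfaces with $D_g=4$ (\S 5).

The ingredients have a history. Expressions like $F$, with fractional exponents, occur in the analytic arguments of Xavier \cite{X} and Fujimoto \cite{F1}; our observation is that on a compact surface integer exponents and a count of zeros suffice. Step 2 below is the usual topological argument behind the Riemann--Hurwitz formula, applied directly to the punctured surface. Reading it as a defect relation is in the spirit of Ahlfors \cite{A}; compare also the algebraic second main theorem of Jin and Ru \cite{JR}. The residue argument in Step 4 goes back to Osserman \cite{O1} and Chern--Osserman \cite{CO}. The extremal surfaces are those of Voss and Miyaoka--Sato, as in \cite{KKM}, and we verify them directly. No result of these papers is assumed in the proof.

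\section{Preliminaries}

We use the Weierstrass representation (see \cite{O2})
\begin{equation}\label{W}
x=\Re\int\Phi\,,\qquad
\Phi=\Bigl(\frac{1-g^2}{2},\ \frac{i(1+g^2)}{2},\ g\Bigr)\,\omega\,,\qquad
ds=\frac{1+|g|^2}{2}\,|\omega|\,.
\end{equation}
Here the Gauss map $g$ is a meromorphic function, and $\omega=h\,dz$ a holomorphic differential, on a Riemann surface $M$. The line element $ds$ is regular exactly when
\begin{quote}
(R) $\omega$ has a zero of order $2m$ at each pole of $g$ of order $m$, and no other zeros in $M$.
\end{quote}
Then $x$ is a minimal immersion of any unbranched covering surface $\Mt$ of $M$ for which
\begin{quote}
(P) $\Re\int_\gamma\Phi=0$ for every closed curve $\gamma$ in $\Mt$.
\end{quote}
The surface is non-flat when $g$ is non-constant. Its total curvature is minus the spherical area of the Gauss image of $\Mt$, counted with multiplicity. A rotation of $\R^3$ acts linearly on $\Phi$, and by a M\"obius transformation on $g$.

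\begin{example}\label{exMS}
On $M=\C\setminus\{\pm1\}$ let
\[
g=\frac{z^2+1}{2}\,,\qquad \omega=\frac{dz}{(z^2-1)^2}\,.
\]
Condition (R) is clear. The metric is complete, since $\omega$ has poles at $\pm1$ and $ds\sim|dz|/8$ at $\infty$. Put $u=z^2-1$, so that $g=1+u/2$. At $z=\pm1$ the forms $dz/u^2$ and $dz/u$ have residues $\mp1/4$ and $\pm1/2$. Hence
\[
\Res_{\pm1}(\omega,\,g\omega,\,g^2\omega)=\pm\bigl(-\tfrac14,\,0,\,\tfrac14\bigr)\,,\qquad
\Res_{\pm1}\Phi=\pm\bigl(-\tfrac14,\,0,\,0\bigr)\,.
\]
These residues are real, so (P) holds on $M$ itself. We obtain an algebraic minimal surface of total curvature $-8\pi$. It is a Miyaoka--Sato surface in a convenient position (see \cite{MS}, \cite{Ma}).
\end{example}

\section{Pseudo-algebraic minimal surfaces and the theorem}

\begin{definition}[\cite{KKM}]
Let $\Mb$ be a compact Riemann surface and $M=\Mb\setminus\{p_1,\dots,p_k\}$. A complete minimal surface $x\colon\Mt\to\R^3$ given by (\ref{W}) is {\em pseudo-algebraic with basic domain $M$} if $g$ and $\omega$ are meromorphic on $\Mb$.
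\end{definition}

By theorems of Huber \cite{H} and Osserman \cite{O1}, every algebraic minimal surface is of this form with $\Mt=M$. The following surfaces are the model for our proof.

\begin{example}[Voss; see {\cite[\S 8]{O2}}]\label{exV}
Let $P$ be a polynomial of degree $4$ with $k=3$ or $4$ distinct roots, and let $M$ be the complement of the roots in $\PP^1$. Put
\[
g=z\,,\qquad \omega=\frac{dz}{P(z)}\,.
\]
The form $\omega$ has a double zero at $\infty$, no other zero, and a pole at every puncture. So (R) holds and the metric is complete. Taking for $\Mt$ the universal covering, we get a pseudo-algebraic minimal surface.
\end{example}

\begin{definition}
A value in $\PP^1\setminus g(M)$ is {\em exceptional}, and $D_g$ is the number of such values. A value $b\in g(M)$ is {\em ramified} if $g$ has a branch point over $b$. It is {\em totally ramified} if the least multiplicity $\nu(b)$ of $g$ on $g^{-1}(b)\cap M$ is at least $2$. The {\em totally ramified value number} is
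\[
\nu_g=D_g+\sum_{b\in g(M)}\Bigl(1-\frac1{\nu(b)}\Bigr)\,.
\]
\end{definition}

For a ramified value we allow the branch point to be a puncture. Excluding punctures would only weaken (\ref{e2}) below.

\begin{theorem}[Kawakami--Kobayashi--Miyaoka]\label{main}
Let $g$ be the Gauss map of a non-flat pseudo-algebraic minimal surface with basic domain $M=\Mb\setminus\{p_1,\dots,p_k\}$. Denote by $G$ the genus of $\Mb$, by $d$ the degree of $g\colon\Mb\to\PP^1$, and by $l$ the number of non-exceptional ramified values. Then
\begin{gather}
D_g\leq 2+\frac2R\,,\qquad \frac1R:=\frac{G-1+k/2}{d}\leq1\,,\label{e1}\\
D_g\leq 2+\frac2R-\frac ld\,,\label{e2}\\
\nu_g\leq 2+\frac2R\,.\label{e3}
\end{gather}
Consequently $D_g\leq\nu_g\leq4$. If the surface is algebraic, then $1/R<1$ and $\nu_g<4$. Equality in {\rm(\ref{e2})} and {\rm(\ref{e3})} is attained both by algebraic and by non-algebraic surfaces.
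\end{theorem}

The quantity $1/R$ may be zero or negative; $R$ itself is never used.

\section{Proof}

For $a\in\PP^1$ let $n(a)$ be the number of points of $g^{-1}(a)\cap M$, counted {\em without} multiplicity. Then $n(a)\leq d$, with equality exactly when no puncture and no branch point lies over $a$. So equality fails for only finitely many $a$. A rotation of the surface changes none of the numbers in the theorem, and we may assume $n(\infty)=d$. Thus $g$ has $d$ simple poles, all in $M$.

Choose a finite set $A\subset\C$ of $q\geq4$ points which contains every $a$ with $n(a)<d$. Let $N$ be the number of points of $g^{-1}(A)\cap M$, and put
\[
\Theta=\sum_{a\in A}\Bigl(1-\frac{n(a)}{d}\Bigr)=q-\frac Nd\,.
\]
All the inequalities of the theorem follow once we show that
\begin{equation}\label{chain}
\max\Bigl\{D_g+\frac ld\,,\ \nu_g\Bigr\}\ \leq\ \Theta\ =\ 2+\frac2R\ \leq\ 4\,,
\end{equation}
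and that the last inequality is strict for algebraic surfaces.

\medskip
{\em Step 1: the first inequality.}
The terms of $\Theta$ are non-negative, and an exceptional value contributes $1$. Any other value $b$ has $n(b)\leq d/\nu(b)$, so it contributes at least $1-1/\nu(b)$. If it is ramified, then $n(b)\leq d-1$, so it contributes at least $1/d$.

\medskip
{\em Step 2: the equality.}
The map $g\colon M\setminus g^{-1}(A)\to\PP^1\setminus A$ is an unbranched covering with $d$ sheets. Comparing Euler characteristics gives
\[
2-2G-k-N=d\,(2-q)\,,
\]
which is $\Theta=2+2/R$.

\medskip
{\em Step 3: the bound $4$.}
On $\Mb$ consider the differential and the function
\[
\eta=\frac{dg}{\prod_{a\in A}(g-a)}\,,\qquad F=\frac{\eta}{\omega}\not\equiv0\,.
\]
A logarithmic derivative $dg/(g-a)$ has a simple pole at each zero of $g-a$, whatever its multiplicity. Hence $\eta$ has simple poles on $g^{-1}(A)$, a set which includes the punctures. It has zeros of order $q-2$ at the poles of $g$, and is holomorphic elsewhere.

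By (R), the zeros of $\omega$ in $M$ are double zeros at the poles of $g$. At each puncture $\omega$ has a pole, for $g$ is finite there, and otherwise a path into the puncture would have finite length.

Therefore $F$ is finite at the punctures, has exactly $N$ poles, all simple, and has order $q-4\geq0$ at each of the $d$ poles of $g$. As $F$ has equally many zeros and poles,
\[
(q-4)\,d\leq N\,,
\]
which is $\Theta\leq4$.

\medskip
{\em Step 4: strictness.}
Let the surface be algebraic. Each sheet of $\Mt\to M$ contributes $-4\pi d$ to the total curvature, so this covering is finite. Then $k\geq1$, because the non-constant harmonic map $x$ cannot have a compact domain. A multiple of a small loop around $p_j$ lifts to a closed curve, so by (P) the vector $c=\Res_{p_j}\Phi$ is real. If the pole of $\omega$ at $p_j$ were simple, (\ref{W}) would give
\[
c_1^2+c_2^2+c_3^2=0\,,\qquad c_1-ic_2=\Res_{p_j}\omega\neq0\,,
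\]
which is impossible for a real vector. Thus $F$ also vanishes at every puncture, and the count of Step 3 improves to
\begin{equation}\label{alg}
\Theta\leq4-\frac kd<4\,.
\end{equation}

\medskip
{\em Sharpness.}
\begin{enumerate}
\item The algebraic surface of Example \ref{exMS} has $(G,k,d)=(0,3,2)$, so $2+2/R=5/2$. Its exceptional values are $1$ and $\infty$. The only other value over which $g$ branches is $1/2$, with $\nu(1/2)=2$. Hence $D_g+l/d=\nu_g=5/2$.
\item The surfaces of Example \ref{exV} have $G=0$, $d=1$ and $l=0$, so $D_g=\nu_g=k=2+2/R$ for $k=3,4$. By Step 4 they are not algebraic, since $\omega$ has a simple pole.
\end{enumerate}
This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The inequality $\nu_g\leq4$ uses only Steps 1 and 3, in which the genus does not appear. The number $4$ is the order of the pole of $dg/\omega$ at a simple pole of $g$. In \cite{KKM} the bound $4$ is deduced from $1/R\leq1$, which is Cohn-Vossen's inequality for $(M,ds)$. Here that inequality is deduced from $\Theta\leq4$.
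\end{remark}

\section{Voss' surfaces and some other consequences}

We record two by-products of the proof, keeping its notation. The first describes the extreme case. It could also be extracted from the case of equality in \cite[\S 4]{KKM}.

\begin{corollary}
If a non-flat pseudo-algebraic minimal surface has $D_g=4$, then $g$ is an unbranched covering of $M$ onto the sphere with four points removed. After a rotation, the Weierstrass data are the pull-back by $g$ of the data of Example \ref{exV} with $k=4$.
\end{corollary}

\begin{proof}
Since $\Theta\leq4$, every non-exceptional value $a$ has $n(a)=d$. This gives the first assertion, and allows us to take for $A$ the four exceptional values. Then $F$ has no poles, so it is a constant $\lambda\neq0$. Thus $\omega=dg/P(g)$ with $P(z)=\lambda\prod_{a\in A}(z-a)$.
\end{proof}

The second recovers known restrictions in low genus; compare \cite[Corollary 3.4]{KKM} and \cite[Theorem 3.9]{KW}.

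\begin{corollary}
A non-flat algebraic minimal surface satisfies
\[
\nu_g\leq3+\frac{G-1}{d}\,.
\]
In particular, $D_g\leq2$ when $G=0$. If $G=1$ and $D_g=3$, then $d=k$, and $g$ is an unbranched covering of $M$ onto the sphere with three points removed.
\end{corollary}

\begin{proof}
Averaging (\ref{alg}) with $\Theta=2+(2G-2+k)/d$ gives $\nu_g\leq\Theta\leq3+(G-1)/d$. If $G=1$ and $D_g=3$, this forces $\Theta=3$. Then $k=d$, and $n(a)=d$ for every non-exceptional value $a$.
\end{proof}

\end{document}
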